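\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\lM}{\mathsf{M}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\Hint}{\mathcal{H}}
\newcommand{\HU}{\mathcal{H}_{\mathcal{U}}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
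\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Induction and Initiality in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In intensional type theory with function extensionality, the rules for W-types with propositional computation are known to be equivalent to the existence of homotopy-initial algebras.

We prove this equivalence for all the higher inductive-inductive signatures of Kaposi and Kov\'acs, and extend it to nested definitions. For a signature without equations between sorts, the proof needs no univalence, no universe and no strict equality type. For a signature with such equations, the equivalence holds in every univalent universe, and a model shows that it can fail in other universes. Function extensionality is also necessary.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
An inductive type can be described by an induction principle or by a universal property. In intensional type theory the relation between the two is not evident, because a recursively defined function is unique only up to identity proofs. Awodey, Gambino and Sojakova found the appropriate universal property: an algebra is \emph{homotopy-initial} if its type of homomorphisms into any algebra is contractible. Their main theorem~\cite{AGS12,AGS17} states that, over a type theory $\Hint$ with function extensionality, the rules for W-types with a propositional computation rule are equivalent to the existence of homotopy-initial algebras for polynomial functors.

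Sojakova extended this to a class of higher inductive types, the W-suspensions~\cite{Soj}. For general classes of signatures, the equivalence is known when all types are sets~\cite{ACDKN,KKA,KoKa}, and initiality is known to imply induction for finitary 1-truncated higher inductive types~\cite{VW}. A general notion of \emph{higher inductive-inductive} signature was given by Kaposi and Kov\'acs~\cite{KK}. It allows sorts indexed over one another, infinitary constructors, paths of any dimension, arbitrary path induction in the types of constructors, and equations between sorts. They define induction and homotopy-initiality for each signature but do not prove them equivalent, and they explain why even composition of homomorphisms is not feasible by their method. The treatment of the higher case in~\cite{Kov} also stops at the definitions. Uemura~\cite{Uem} studies higher inductive types in $(\infty,1)$-categories.

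The closest earlier work is that of Capriotti and Sattler~\cite{CS}. They announced a construction, in two-level type theory, of higher categories of algebras for such signatures, as a route to the equivalence of initiality and induction. Sattler's notes~\cite{Sat} treat algebras, homomorphisms, displayed algebras and sections as diagrams over finite marked direct categories, building on Shulman's inverse diagrams~\cite{Shu} (see also~\cite{KL}). We take this point of view from them, and claim no priority for the equivalence in their setting. We know of no full published proof.

Here we prove the equivalence for every signature of~\cite{KK} (Theorem~\ref{thm:main}). Univalence is used only when there are equations between sorts. Otherwise the proof goes through in $\Hint$ itself, which has no universe (Corollary~\ref{cor:H}), so the theorem of~\cite{AGS12} is a special case. We also show that an algebra is inductive as soon as it is weakly initial and any two of its endomorphisms are equal. This criterion, a counterpart of a familiar step in adjoint functor theorems (cf.~\cite{NRS}), lets us go beyond the signatures of~\cite{KK} to nested definitions, in which recursive arguments occur under lists, truncations, suspensions or other higher inductive types (Theorem~\ref{thm:nested}). Finally, we show that neither hypothesis of the main theorem can be dropped. The proofs construct no category of algebras. They rest on two extension properties of finite diagrams.

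Section~\ref{sec:prelim} fixes the type theory and recalls signatures. Section~\ref{sec:diagrams} introduces diagrams of algebras and proves the extension properties. Section~\ref{sec:main} begins with an example and then gives the main theorem, the nested case and the necessity of the hypotheses. Section~\ref{sec:future} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The systems $\Hint$ and $\HU$}

\noindent The theory $\Hint$ of~\cite{AGS12} has $\Sigma$-types, $\Pi$-types, intensional identity types, the propositional $\eta$-rule for functions, and function extensionality. Let $\HU$ be its extension by a universe $\UU$ closed under $\Sigma$, $\Pi$ and $\Id$, whose elements are called \emph{small} types. We work in $\HU$ unless we say otherwise. We write $e_!$ for transport along $e$, compose paths from left to right, and identify a telescope with its iterated $\Sigma$-type. The following standard facts~\cite[Chapters 2--5]{HoTT} hold in $\Hint$.

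\begin{enumerate}[(F1)]
\item The map $\Id(f,g)\to(\Pi x)\Id(fx,gx)$ is an equivalence. Products preserve contractibility and equivalences, and distribute over sums. Precomposition with an equivalence is an equivalence.
\item A fiberwise map is a family of equivalences if and only if its total map is an equivalence. In particular, given $r:R(x)$, the maps $\Id(x,y)\to R(y)$ sending $\refl$ to $r$ are all equivalences if and only if $(\Sigma y)R(y)$ is contractible.
\item Equivalences satisfy 2-out-of-3 and 2-out-of-6, and induce equivalences on identity types. Being contractible and being an equivalence are propositions.
\end{enumerate}

\noindent The universe is \emph{univalent} if $(\Sigma Y:\UU)(X\simeq Y)$ is contractible for each $X:\UU$. We assume this only where stated.

\subsection{Signatures}

\noindent The \emph{theory of signatures}~\cite[Figures 1 and 2]{KK} is a small dependent type theory whose judgements are relative to an \emph{external} context of $\HU$. Besides variables, it has the following rules.

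\begin{itemize}
\item \emph{Sorts.} There is a type $\U$, and a type $\El(a)$ for each $a:\U$.
\item \emph{Products.} If $a:\U$ and $B$ is a type depending on $x:\El(a)$, then $(x:a)\to B$ is a type. If $X:\UU$ is external and $B$ is a type depending on an external variable $z:X$, then $(z\in X)\to B$ is a type. If $b:\U$ depends on $z:X$, then $\forall z\in X.\,b$ is a term of $\U$. All three products have application, and none has abstraction.
\item \emph{Equations.} For $t,u:\El(a)$ there is a term $(t=_a u):\U$. For $t,u:\U$ there is a type $t=_\U u$, called a \emph{sort equation}. We write $\Eq(t,u)$ for $\El(t=_a u)$ in the first case and for $t=_\U u$ in the second. In both cases there is a term $\refl:\Eq(t,t)$.
\item \emph{Path induction.} Let $B$ be $\El(a)$ or $\U$, and let $t:B$. Given $p(u,e):\U$ depending on $u:B$ and $e:\Eq(t,u)$, and given $r:\El(p(t,\refl))$, there are terms
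\[
\J(p,r,u,e):\El(p(u,e)),\qquad \J\beta(p,r):\Eq(\J(p,r,t,\refl),r).
\]
\end{itemize}

\noindent The only definitional equalities are those inherited from $\HU$. A \emph{signature} is a context of this theory. It is \emph{without sort equations} if its derivation does not use them. For example, W-types have the signature
\begin{equation}\label{eq:W}
W:\U,\quad \mathsf{sup}:(x\in A)\to(u:\forall y\in B(x).\,W)\to\El(W),
\end{equation}
and the torus has the signature
\[
T:\U,\quad b:\El(T),\quad p,q:\Eq(b,b),\quad h:\Eq(p\cdot q,q\cdot p),
\]
where composition is defined by $\J$. Truncations and the Cauchy reals are further examples~\cite{KK}.

\section{Diagrams of algebras}\label{sec:diagrams}

\subsection{Layers and shapes}

\noindent Let $I$ be a finite poset. A \emph{sieve} is a downward closed subset. We put $\dn i\defeq\{k\mid k\le i\}$ and $\partial i\defeq\{k\mid k<i\}$. For a sieve $K$, we write $x_K$ for the list $(x_k)_{k\in K}$, ordered compatibly with $I$.

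We consider translations of the theory of signatures into $\HU$, one for each $i\in I$. A variable $x$ is sent to a variable $x_i$, and external terms are unchanged. A type $\Delta\vdash B$ and a term $\Delta\vdash t:B$ are sent to
\[
\Delta_{\dn i},\ y_{\partial i}:B_{\partial i}\vdash B_i(y_{\partial i}):\type,
\qquad
\Delta_{\dn i}\vdash t_i:B_i(t_{\partial i}).
\]
Here $B_K$ is the telescope $(y_k:B_k(y_{\partial k}))_{k\in K}$, and $\Delta_K$ consists of these telescopes for the declarations in $\Delta$.

The translation at $i$ is defined by structural recursion, with one \emph{clause} for each rule. A clause is a derived rule of $\HU$: a fixed expression whose metavariables stand for the translations of the premisses at indices $k\le i$. Clauses commute with substitution, so the translations do too, and hence preserve typing. Clauses can also be applied to arguments that are not translations of terms. In particular, any $a:\U_K$, which we call a \emph{code}, has a telescope of elements $|a|_K\defeq\El(a)_K$, with components $|a|_i\defeq\El(a)_i$.

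\begin{definition}
The clauses at $i$ form a \emph{layer} if the types $|a|_i(x)$ are small and the following hold, for all values of the metavariables.
\begin{enumerate}[(L1)]
\item Application at $i$ gives equivalences
\begin{align*}
((x:a)\to B)_i(f_{\partial i})&\simeq(\Pi x:|a|_{\dn i})\,B_i((fx)_{\partial i}),\\
((z\in X)\to B)_i(f_{\partial i})&\simeq(\Pi z:X)\,B_i((fz)_{\partial i}),\\
|\forall z\in X.\,b|_i(f_{\partial i})&\simeq(\Pi z:X)\,|b|_i((fz)_{\partial i}).
\end{align*}
\item Let $B$ be $\El(a)$ or $\U$, and let $t:B_{\dn i}$. Then
\[
(\Sigma u_i:B_i(t_{\partial i}))\ \Eq\big(t,(t_{\partial i},u_i)\big)_i(\refl_{\partial i})
\]
is contractible.
\end{enumerate}
A \emph{shape} is a finite poset with a layer at each element. For a signature $\Gamma$, a \emph{diagram} of shape $I$ is an element of $\Gamma_I$.
\end{definition}

Given a diagram $\gamma$ on a sieve containing $\partial i$, we write $\Gamma_i(\gamma)$ for the type of possible components at $i$. A sieve of a shape is a shape. Shapes can be glued along a common sieve, and so can diagrams that agree on it. A layer \emph{over} a shape $K$ is a layer at a new index $i$ with $\partial i=K$. A copy of it can be attached to any shape that has a copy of $K$ as a sieve.

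\begin{lemma}\label{lem:total}
For every sieve $K$, application and $\refl\mapsto\refl_K$ define equivalences
\[
|\forall z\in X.\,b|_K\to(\Pi z:X)\,|b|_K,\qquad \Id_{B_K}(t,u)\to\Eq(t,u)_K,
\]
where $B$ is $\El(a)$ or $\U$. They commute, up to homotopy, with the projections to smaller sieves.
\end{lemma}

\begin{proof}
We use induction on $K$, removing a maximal element $i$. After distributing $\Pi$ over $\Sigma$, the first map lies over the corresponding map for $K\setminus\{i\}$, and it is an equivalence on fibers by (L1). For the second map it suffices, by (F2), that $(\Sigma u:B_K)\Eq(t,u)_K$ be contractible. The components outside $i$ form a contractible type by induction. Fixing them to be $(t,\refl)$ leaves the type in (L2). Compatibility with projections holds by definition for the first map and by path induction for the second.
\end{proof}

This proof does not use the clauses for $\J$ and $\J\beta$. In fact these come for free.

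\begin{lemma}\label{lem:J}
Suppose that the layers below $i$ are given, together with clauses at $i$ for all rules other than $\J$ and $\J\beta$, satisfying \textup{(L1)} and \textup{(L2)}. Then there are clauses for $\J$ and $\J\beta$ at $i$.
\end{lemma}

\begin{proof}
Assume the premisses $t,p,r$ at all indices in $\dn i$. By Lemma~\ref{lem:total}, the type $C\defeq(\Sigma u)\Eq(t,u)_{\dn i}$ is contractible. Let $c_0\defeq(t,\refl)$. The lower layers provide terms
\[
j(c):|p(c)|_{\partial i}\quad(c:C),\qquad \beta:\Eq(j(c_0),r)_{\partial i}.
\]
We need $j_i:(\Pi c:C)\,|p(c)|_i(j(c))$ and $\beta_i:\Eq\big((j(c_0),j_i(c_0)),r\big)_i(\beta)$. Since $C$ is contractible, evaluation at $c_0$ is an equivalence. So the type of pairs $(j_i,\beta_i)$ is equivalent to the fiber over $(j(c_0),\beta)$ of the projection
\[
(\Sigma w:|p(c_0)|_{\dn i})\Eq(w,r)_{\dn i}\to(\Sigma w:|p(c_0)|_{\partial i})\Eq(w,r)_{\partial i}.
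\]
Both types are contractible by Lemma~\ref{lem:total}, hence so is the fiber. Its center gives the two clauses.
\end{proof}

\subsection{Algebras, homomorphisms and sections}\label{sec:standard}

\noindent Four layers are needed to state the main theorem.

The layer $\lA$, at an index $0$ with $\partial0=\emptyset$, has $\U_0\defeq\UU$ and $|a|_0\defeq a_0$. It sends products to $\Pi$-types and equations to identity types.

The layer $\lD$, at an index $d$ with $\partial d=\{0\}$, has $\U_d(a_0)\defeq a_0\to\UU$ and $|a|_d(x)\defeq a_d(x)$. Its products are the right-hand sides in (L1). It has $\Eq(t,u)_d(e)\defeq\Id(e_!t_d,u_d)$, with reflexivity as $\refl_d$.

The layer $\lM$, at an index $m$, lies over two incomparable copies $0,1$ of $\lA$. The layer $\lS$, at an index $s$, lies over $\{0,d\}$. Writing $(i,j)$ for $(m,1)$ or $(s,d)$, so that $|a|_j$ is a constant family in the first case, we put
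\[
\U_i(a)\defeq(\Pi x:a_0)\,|a|_j(x),\qquad |a|_i(x_0,x_j)\defeq\Id(a_ix_0,x_j).
\]
The type $((x:a)\to B)_i(f)$ is $(\Pi x_0:a_0)B_i((fx)_{\partial i})$, with $a_ix_0$ and $\refl$ substituted for $x_j$ and $x_i$. Application is defined by path induction on $x_i$. The external product is defined pointwise. We put $(\forall z\in X.\,b)_i\defeq\lambda f.\lambda z.\,b_i(fz)$, with the map in (F1) as application. Letting functions act on paths, we put
\[
(t=_au)_m(e)\defeq t_m^{-1}\cdot a_m(e)\cdot u_m,\qquad
(t=_au)_s(e)\defeq (e_!\,t_s)^{-1}\cdot a_s(e)\cdot u_s,
\]
and $\refl_i$ is given by the inverse law. For a sort equation, $\Eq(a,b)_i(e_0,e_j)$ is the type of paths to $b_i$ from the transport of $a_i$ along $e_0$ and $e_j$.

Condition (L1) follows from (F1) and the contractibility of singletons. The type in (L2) is either a singleton or, up to the groupoid laws, $(\Sigma u_i)\Id(t_i^{-1}\cdot u_i,\refl)$, which is contractible. Lemma~\ref{lem:J} supplies the remaining clauses.

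These are the translations of~\cite{KK} in our notation. The proofs in this section and the proofs of Theorems~\ref{thm:main} and~\ref{thm:nested} use only the clauses for $\U$ and $\El$ and the conditions (L1) and (L2). Any other choice of formulas with these properties, in particular any translation of $\J$ and $\J\beta$, will therefore do.

\begin{definition}
An \emph{algebra} for $\Gamma$ is an element $\gamma:\Gamma_0$, and a \emph{displayed algebra} over it is an element of $\Gamma_d(\gamma)$. The types of \emph{homomorphisms} to an algebra $\delta$, and of \emph{sections} of a displayed algebra $\delta$, are
\[
\Hom(\gamma,\delta)\defeq\Gamma_m(\gamma,\delta),\qquad \Sec(\gamma,\delta)\defeq\Gamma_s(\gamma,\delta).
\]
The algebra $\gamma$ is \emph{inductive} if every displayed algebra over it has a section. It is \emph{homotopy-initial} if $\Hom(\gamma,\delta)$ is contractible for every algebra $\delta$.
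\end{definition}

For the signature~\eqref{eq:W}, a displayed algebra consists of the premisses of W-elimination, and a section consists of the eliminator and its propositional computation rule. A homomorphism is a function $f$ with paths $\Id(f(\mathsf{sup}\,x\,u),\mathsf{sup}'\,x\,(f\circ u))$. By (F1) and currying, $\Hom$ is equivalent to the type of weak homomorphisms of~\cite{AGS12}.

\subsection{Functional layers}

\noindent For sieves $J\subseteq K$ and $x:|a|_J$, let $F^K_J(x)$ be the type of extensions of $x$ to an element of $|a|_K$.

\begin{definition}
A layer at $i$ is \emph{functional with base $J$}, where $J\subsetneq\partial i$ is a sieve, if
\[
\U_i(a)=(\Pi x:|a|_J)F^{\partial i}_J(x),\qquad |a|_i(x,y)=\Id(a_ix,y).
\]
It is \emph{functional with bases $J$ and $J'$}, where $J'\subseteq\partial i$ is a second sieve, if the same holds except that an element of $\U_i(a)$ also includes a proof that the projection $(\Sigma x)(\Sigma y)\Id(a_ix,y)\to|a|_{J'}$ is an equivalence.
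\end{definition}

Thus $\lM$ and $\lS$ are functional with base $\{0\}$.

Let $J\subseteq K$ be sieves in a shape $I$. We say that $J$ is \emph{dense} in $K$ if the projection $|a|_K\to|a|_J$ is an equivalence for every code $a:\U_I$. We write $i$ for $\{i\}$ when $i$ is minimal. Density persists when the shape is enlarged, and it obeys three rules.

\begin{enumerate}[(D1)]
\item Each base of a functional layer $i$ is dense in $\dn i$.
\item If $J\subseteq K\subseteq L$ and two of the three inclusions are dense, so is the third.
\item If $K\cap L$ is dense in $L$, then $K$ is dense in $K\cup L$.
\end{enumerate}

\noindent The first holds by definition and the contractibility of singletons, and the second by (F3). The third holds because $F^{K\cup L}_K(x)$ and $F^L_{K\cap L}(x_{K\cap L})$ are the same telescope.

\begin{proposition}\label{prop:exist}
Over any shape there is a functional layer with any prescribed base or pair of bases.
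\end{proposition}

\begin{proof}
Let $i$ be the new index and $J$ the first base. The clauses for $\U$ and $\El$ are prescribed. For $(x:a)\to B$ and $(z\in X)\to B$ we take the right-hand sides in (L1). The other clauses use the following observation.

\smallskip
\noindent($*$) \emph{Let $h:\U_{\partial i}$, and let $R$ be a family over $|h|_{\partial i}$ whose total type projects by an equivalence to $|h|_{J''}$ for each base $J''$. Then there is $h_i:\U_i(h)$ with a fiberwise equivalence $|h|_i\simeq R$.}
\smallskip

Indeed, for $x:|h|_J$ the type $(\Sigma y)R(x,y)$ is contractible. Let $h_ix$ be the first component of its center. Then $\Id(h_ix,y)\simeq R(x,y)$ by (F2), and the condition for a second base transfers along this equivalence.

For $\forall z\in X.\,b$, let $h$ be its translation on $\partial i$ and put $R(f)\defeq(\Pi z:X)|b|_i(fz)$. By Lemma~\ref{lem:total} for the lower layers, the projection from the total type of $R$ to $|h|_{J''}$ is identified with
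\[
(\Pi z:X)|b|_{\dn i}\to(\Pi z:X)|b|_{J''}.
\]
This is an equivalence by (D1). So ($*$) gives the code, and application satisfying (L1).

For an equation between $t,u:B_{\dn i}$, let $R(e)$ be the homotopy fiber over $e$ of
\[
\Id_{B_{\dn i}}(t,u)\to\Eq(t,u)_{\partial i},\qquad\refl\mapsto\refl_{\partial i}.
\]
The total type of $R$ is equivalent to $\Id_{B_{\dn i}}(t,u)$, and for $u=t$ the type $R(\refl_{\partial i})$ contains $(\refl,\refl)$. If $B$ is $\U$, we take $R$ and this element as the clauses for the equation and for $\refl$. If $B$ is $\El(a)$, Lemma~\ref{lem:total} identifies the projection from the total type of $R$ to $\Eq(t,u)_{J''}$ with the action on paths of the equivalence $|a|_{\dn i}\to|a|_{J''}$. So ($*$) gives a code for $R$, and we transfer $(\refl,\refl)$ to it.

In both cases $(\Sigma u)\Eq(t,u)_{\dn i}$ is contractible. The type in (L2) is a fiber of its projection to the contractible type $(\Sigma u)\Eq(t,u)_{\partial i}$, so (L2) holds. Lemma~\ref{lem:J} completes the layer.
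\end{proof}

\subsection{Extension of diagrams}

\noindent Throughout this subsection, $I=N\cup\{q,c\}$ is a shape obtained from a shape $N$ by attaching two layers, with $\partial c=N\cup\{q\}$. Given a type $\Delta\vdash B$, an element of $\Delta_I$, and $y:B_N$, a \emph{filler} of $y$ is a pair $(y_q,y_c)$ extending $y$ to $B_I$. We write $\Fill(y)$ for the type of fillers, and use the same terms for diagrams $\gamma:\Gamma_N$.

\begin{lemma}\label{lem:product}
Suppose that $\dn q$ is dense in $I$. For a code $a:\U_I$, let $\bar x:|a|_I$ denote the essentially unique extension of $x:|a|_{\dn q}$. For $f:((x:a)\to B)_N$, application to the elements $\bar x$ is an equivalence
\[
\Fill(f)\to(\Pi x:|a|_{\dn q})\,\Fill((f\bar x)_N).
\]
\end{lemma}

\begin{proof}
By (L1), and suppressing the arguments supplied by $f$, the type $\Fill(f)$ is equivalent to
\[
\big(\Sigma g:(\Pi x:|a|_{\dn q})B_q(x)\big)\,(\Pi x:|a|_{\dn q})\,(\Pi y:F^I_{\dn q}(x))\,B_c(x,y,gx).
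\]
Each $F^I_{\dn q}(x)$ is contractible, so the innermost product may be replaced by its factor at the center. Now apply the distributivity of $\Pi$ over $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $N$ and $\dn q$ are dense in $I$.
\begin{enumerate}[\upshape(a)]
\item If $\Fill(a)$ is contractible for all $a:\U_N$, then $\Fill(\gamma)$ is contractible for all $\gamma:\Gamma_N$.
\item If every $a:\U_N$ has a filler and $\Gamma$ is without sort equations, then every $\gamma:\Gamma_N$ has a filler.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the corresponding claims for each type $\Delta\vdash B$, each element of $\Delta_I$ and each $y:B_N$, by induction on $B$. For $\U$ the claim is the hypothesis. For $\El(a)$, the type $\Fill(y)$ is contractible because $a_I$ is a code and $N$ is dense. For $(x:a)\to B$ use Lemma~\ref{lem:product}, and for $(z\in X)\to B$ use (L1) and distributivity. In both cases $\Fill(y)$ is equivalent to a product of types of fillers for the body. A sort equation occurs only in case (a). There $\U_I\to\U_N$ is an equivalence, hence so is $\Eq(a,b)_I\to\Eq(a,b)_N$, by Lemma~\ref{lem:total} and (F3).

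Now fill the declarations of $\Gamma$ one at a time. In case (a), this exhibits $\Fill(\gamma)$ as an iterated sum of contractible types.
\end{proof}

The induction never inspects a term. However complicated the path algebra in $a$ may be, all that matters is that $a_I$ is a code. We can now prove the two extension properties.

\begin{proposition}[Filling]\label{prop:fill}
Suppose that $q$ is functional with all its bases dense in the shape $N$, and that $c$ is functional with base $N$. Then $\Fill(\gamma)$ is contractible for every $\gamma:\Gamma_N$. In particular, $\Gamma_q(\gamma)$ is inhabited.
\end{proposition}

\begin{proof}
Let $J$ be the first base of $q$. By (D1), $N$ is dense in $I$. So $J$ is dense in both $I$ and $\dn q$, and $\dn q$ is dense in $I$ by (D2). It remains to check the hypothesis of Lemma~\ref{lem:lift}(a). If $q$ has one base, a filler of $a:\U_N$ consists of
\[
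\sigma:(\Pi x:|a|_J)F^{\partial q}_J(x),\qquad
\tau:(\Pi x:|a|_N)\Id(\sigma x_J,\,x_{\partial q\setminus J}).
\]
Since $|a|_N\to|a|_J$ is an equivalence, the type of such pairs is equivalent to
\[
(\Pi x:|a|_N)(\Sigma y)\Id(y,x_{\partial q\setminus J}),
\]
which is contractible. If $q$ has a second base $J'$, a filler also contains a proof that $|a|_{\dn q}\to|a|_{J'}$ is an equivalence. This is a proposition, and it follows from $(\sigma,\tau)$. Indeed, $|a|_I\to|a|_{\dn q}$ is an equivalence by the argument above, which did not use $J'$, and $|a|_I\to|a|_N\to|a|_{J'}$ is a composite of equivalences.
\end{proof}

When we need only an element of $\Gamma_q(\gamma)$ we do not mention $c$, which exists by Proposition~\ref{prop:exist}.

\begin{proposition}[Collection]\label{prop:collect}
Suppose that $q$ is a copy of $\lA$, or a copy of $\lD$ over some $0\in N$, and that $c$ is functional with bases $N$ and $\dn q$. If $\Gamma$ is without sort equations, then every $\gamma:\Gamma_N$ has a filler. If $\UU$ is univalent, then $\Fill(\gamma)$ is contractible for every signature $\Gamma$.
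\end{proposition}

\begin{proof}
The sieves $N$ and $\dn q$ are dense in $I$ by (D1). A filler of $a:\U_N$ consists of a small family $a_q$ over $|a|_{\partial q}$, maps $F^N_{\partial q}(x)\to a_q(x)$, and a proof that their total map is an equivalence. Hence
\[
\Fill(a)\simeq(\Pi x:|a|_{\partial q})(\Sigma Y:\UU)\big(F^N_{\partial q}(x)\simeq Y\big).
\]
This type is inhabited, by taking $Y\defeq F^N_{\partial q}(x)$, and it is contractible if $\UU$ is univalent. Apply Lemma~\ref{lem:lift}.
\end{proof}

We call this \emph{collecting $N$ into an algebra}, or \emph{collecting $N$ over $0$}, according to the choice of $q$. For $N=\{0,d\}$ and $q$ a copy of $\lA$, we fix the layer $c$ once and for all, and call a filler a \emph{total algebra} of the displayed algebra at $d$.

\section{Induction and initiality}\label{sec:main}

\subsection{Preliminary example}\label{sec:example}

\noindent Consider the signature $(A:\U,\ p:\El(A))$ of pointed types. Collecting $\{0,d\}$ into an algebra gives the total type $(\Sigma x:A_0)A_d(x)$ with its base point. Collecting two algebras $\{0,1\}$ over $0$ gives the constant family with fiber $A_1$. Collecting two homomorphisms $f,g$ from $0$ to $1$ over $0$ gives the family
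\[
x\mapsto(\Sigma y:A_1)\,\Id(fx,y)\times\Id(gx,y),
\]
which is equivalent to $x\mapsto\Id(fx,gx)$.

Next take a homomorphism at an index $f$ from $0$ to $1$, and one at an index $g$ from $1$ to $2$. Since $1$ is dense in $\dn g$, the sieve $\dn f$ is dense in $\dn f\cup\dn g$ by (D3), and hence so is $0$. Filling, applied to a copy of $\lM$ over $\{0,2\}$, gives a composite homomorphism. This argument works for every signature.

Total types, constant families, families of paths and composites are the ingredients of the proof for W-types in~\cite{AGS12}. For pointed types they can be written down by hand, while for the torus this already takes higher path algebra. Filling and Collection provide them in general, together with the coherence data that the proof requires.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a signature. Assume that $\Gamma$ is without sort equations or that $\UU$ is univalent. For every algebra $\gamma$, the following are equivalent, and each is a proposition.
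\begin{enumerate}[\upshape(i)]
\item $\gamma$ is inductive.
\item $\gamma$ is homotopy-initial.
\item There is a homomorphism from $\gamma$ to every algebra, and any two elements of $\Hom(\gamma,\gamma)$ are propositionally equal.
\item $\Sec(\gamma,\delta)$ is contractible for every displayed algebra $\delta$ over $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iv) implies (i). We prove the remaining implications in three steps.

\smallskip
\noindent\emph{Step 1. If $\gamma$ is inductive, then any diagram with component $\gamma$ at a copy $0$ of $\lA$ extends to a shape in which $0$ is dense.}

Collect the diagram over $0$, with new indices $d$ and $c$. The displayed algebra at $d$ has a section, which we place at a copy $s$ of $\lS$. The sieve $\dn c\cap\dn s=\{0,d\}$ is dense in $\dn c$, so $\dn s$ is dense in $\dn c\cup\dn s$ by (D3). Since $0$ is dense in $\dn s$, it is dense in $\dn c\cup\dn s$.

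\smallskip
\noindent\emph{Step 2. Condition \textup{(i)} implies \textup{(ii)} and \textup{(iv)}.}

Let $q$ be $\lM$ over $\{0,1\}$ or $\lS$ over $\{0,d\}$, and let $(\gamma,\delta)$ be a diagram on $\partial q$. We show that $T\defeq\Gamma_q(\gamma,\delta)$ is contractible. By Step~1 and Filling, there is an element $v:T$. Place it at $q$ and put $N\defeq\dn q$, so that $0$ is dense in $N$. Attach a second copy $q'$ of $q$, and a functional layer $c$ over $N\cup\{q'\}$ with base $N$. By Filling, the type
\begin{equation}\label{eq:retract}
(\Sigma w:T)\,\Gamma_c(\gamma,\delta,v,w)
\end{equation}
is contractible.

Now let $w:T$ be arbitrary. By Step~1, the diagram $(\gamma,\delta,v,w)$ on $N\cup\{q'\}$ extends to a shape $N'$ in which $0$ is dense. By (D2), the base $N$ of $c$ is dense in $N'$. Filling, with $c$ in the role of $q$, therefore gives an element of $\Gamma_c(\gamma,\delta,v,w)$. So $T$ is a retract of~\eqref{eq:retract}, and is contractible.

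\smallskip
\noindent\emph{Step 3. Condition \textup{(iii)} implies \textup{(i)}.}

Place $\gamma$ at two copies $0$ and $0'$ of $\lA$, and place a displayed algebra $\delta$ at an index $d$ over $0$. By Filling, it suffices to extend these data to a shape in which $0$ is dense. We build this shape from two parts.

For the first part, collect $\{0,d\}$ into an algebra, with new indices $1$ and $e$. By (iii), there is a homomorphism from the algebra at $0'$ to the algebra at $1$. Place it at a copy $f$ of $\lM$, and let
\[
Y\defeq\dn e\cup\dn f=\{0,d,1,e,0',f\}.
\]
Since $1$ is dense in $\dn e$, the sieve $\dn f$ is dense in $Y$. Hence $0'$ is dense in $Y$.

For the second part, collect $\{0\}$ into an algebra, with new indices $2$ and $k$. Attach a copy $k'$ of $k$ over $\{0',2\}$ and give it the same component as $k$. This is possible because $0$ and $0'$ both carry $\gamma$. Let
\[
Z\defeq\dn k\cup\dn k'=\{0,0',2,k,k'\}.
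\]
Since $2$ is dense in $\dn k$ and in $\dn k'$, both of these sieves are dense in $Z$. Hence $0$ and $0'$ are both dense in $Z$.

Let $m$ be a copy of $\lM$ over $Y\cap Z=\{0',0\}$, with base $0'$. Let $c$ be a functional layer over $Y\cup\{m\}$ with base $Y$, and $c'$ one over $Z\cup\{m\}$ with base $Z$. Filling extends the diagram on $Y$ to $\dn c$, and the diagram on $Z$ to $\dn c'$. The two components at $m$ lie in $\Hom(\gamma,\gamma)$, so by (iii) there is a path between them. After transporting the component at $c$ along this path, the two diagrams agree on $\dn c\cap\dn c'=\dn m$. They glue to a diagram on $N\defeq\dn c\cup\dn c'$.

The sieve $0'$ is dense in $Y$, hence in $\dn c$, and it is also dense in $\dn m$. So $\dn m$ is dense in $\dn c$ by (D2), and $\dn c'$ is dense in $N$ by (D3). Thus all the inclusions
\[
\{0\}\subseteq Z\subseteq\dn c'\subseteq N
\]
are dense, and $0$ is dense in $N$, as required.

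\smallskip
Finally, if one of the four conditions holds, then (ii) and (iv) hold. By (F1) and (F3), each of the four types is then contractible. So each is a proposition.
\end{proof}

The theorem can be stated in the same terms as the main theorem of~\cite{AGS12}. Without a universe, an algebra is a list of formation and introduction rules. To say that it is inductive is to give the elimination and propositional computation rules.

\begin{corollary}\label{cor:H}
Let $\Gamma$ be a signature without sort equations, whose external types are types of $\Hint$. Over $\Hint$, the formation, introduction, elimination and propositional computation rules for $\Gamma$ are equivalent to the existence of a homotopy-initial $\Gamma$-algebra.
\end{corollary}

\begin{proof}
Present $\Hint$ in the logical framework of~\cite{NPS}, and read $\UU$ as the kind of all types. In the layers $\lA$ and $\lD$, read $(x:a)\to B$ and $(z\in X)\to B$ as products of the framework. Every $|a|_K$ is then a type of $\Hint$, and a functional layer translates every type of the theory of signatures to a type of $\Hint$. In particular, $\Hom$ and $\Sec$ are types of $\Hint$. We check that the proof of Theorem~\ref{thm:main} uses paths and transport only in types of $\Hint$.

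In the absence of sort equations, Lemmas~\ref{lem:total} and~\ref{lem:J} and Proposition~\ref{prop:exist} use them only in the types $|a|_K$, in components of functional layers, and in sums and products of these. In Filling, both $q$ and $c$ are functional, so fillers form types of $\Hint$. In Collection we need only the existence of a filler, and hence only the following half of Lemma~\ref{lem:product}. Given fillers $(g(x),h(x))$ of $(f\bar x)_N$, put $f_q\defeq\lambda x.\,g(x)$, and define $f_c(x,y)$ by transporting $h(x)$ along the contraction of $F^I_{\dn q}(x)$. This transport is in the family $y\mapsto B_c(x,y,g(x))$, which consists of types of $\Hint$. Lastly, Steps 1--3 use paths only between components at functional layers, and transport only such components.
\end{proof}

With univalence, the uniqueness theorem of~\cite{AGS17} also extends.

\begin{corollary}
If $\UU$ is univalent, then for every signature the type of homotopy-initial algebras is a proposition.
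\end{corollary}

\begin{proof}
Let $e$ be a functional layer over two copies $0,1$ of $\lA$, with bases $0$ and~$1$. Place homotopy-initial algebras $\gamma$ and $\delta$ at $0$ and $1$. Applying Step~1 at $0$, then at $1$, then at $0$, we extend the diagram to shapes $N_1\subseteq N_2\subseteq N_3$. For $a:\U_{N_3}$ consider
\[
|a|_{N_3}\to|a|_{N_2}\to|a|_{N_1}\to|a|_{\{1\}}.
\]
The first two maps compose to an equivalence, since $0$ is dense in $N_1$ and $N_3$. So do the last two, since $1$ is dense in $N_2$. By 2-out-of-6, $1$ is dense in $N_3$. Filling now gives an element of $\Gamma_e(\gamma,\delta)$, and in the same way one of $\Gamma_e(\gamma,\gamma)$. By Collection, $(\Sigma\delta')\Gamma_e(\gamma,\delta')$ is contractible, so $\gamma$ and $\delta$ are equal. Being homotopy-initial is a proposition, and the claim follows.
\end{proof}

\subsection{Nested inductive types}

\noindent The signatures of~\cite{KK} exclude constructors such as $\mathsf{List}(T)\to T$ or $\mathsf{Susp}(T)\to T$, in which another inductive type is applied to the type being defined. We describe these by writing the inner type into the signature and requiring it to be freely generated.

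Let $\Gamma$ be a signature without sort equations, in which some disjoint runs of consecutive declarations are marked as \emph{blocks}. The \emph{proper} terms of type $\U$ are generated as follows. A variable declared outside the blocks, applied to arbitrary arguments, is proper. If $a$ and $b$ are proper, then so are $t=_au$ and $\forall z\in X.\,b$, for arbitrary $t$ and $u$.

\begin{definition}
The marked signature $\Gamma$ is \emph{nested} if the type of each declaration outside the blocks ends in $\U$, or in $\El(a)$ with $a$ proper.

Let $\Xi$ be a block and $\Delta$ the part of $\Gamma$ before it. A $(\Delta,\Xi)$-algebra $\gamma$ is \emph{free} if the restriction map $\Hom_{\Delta,\Xi}(\gamma,\delta)\to\Hom_\Delta(\gamma,\delta)$ is an equivalence for every $(\Delta,\Xi)$-algebra $\delta$. A $\Gamma$-algebra is \emph{nested} if it is free at every block. A displayed algebra is \emph{nested} if it has a nested total algebra.
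\end{definition}

For example, with brackets marking the block, consider
\begin{gather*}
T:\U,\quad \big[\,L:\U,\ \ \mathsf{nil}:\El(L),\ \ \mathsf{cons}:T\to L\to\El(L)\,\big],\\
\mathsf{node}:L\to\El(T).
\end{gather*}
In a nested algebra, $L$ is the type of lists over $T$. In a nested displayed algebra, the total type of $L_d$ is the type of lists over the total type of $T_d$. So $L_d(l)$ amounts to an induction hypothesis for each entry of $l$, as in the usual induction principle for rose trees. Replacing the block by the signature of the suspension or of a truncation of $T$ gives recursion under those operations.

We say that \emph{the inner types exist} if, for each block, every $\Delta$-algebra extends to a free $(\Delta,\Xi)$-algebra.

\begin{lemma}\label{lem:cover}
If $\Gamma$ is nested and the inner types exist, then every algebra receives a homomorphism from a nested algebra.
\end{lemma}

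\begin{proof}
Use the shape $I=\{0,1,m\}$ of $\lM$, with the given algebra at $1$. In the notation of Lemma~\ref{lem:product}, take $N=\{1\}$, $q=0$ and $c=m$, so that $\dn q$ is dense in $I$. Call a code $a:\U_I$ \emph{invertible} if $|a|_I\to|a|_N$ is an equivalence. By Lemma~\ref{lem:total}, invertible codes are closed under $=$ and $\forall$. Call an element of $B_I$, where $B$ ends in $\U$, invertible if all its full applications are.

We construct the components at $0$ and $m$ along $\Gamma$, keeping every sort declared outside the blocks invertible. This ensures that proper terms translate to invertible codes. At a block, extend the algebra at $0$ to a free one. The homomorphism then extends by freeness.

For a declaration of type $B$ outside the blocks, we find a filler by induction on~$B$. If $B$ is $\El(a)$ with $a$ proper, the filler exists because $a_I$ is invertible. If $B$ is $\U$, we fill a type $Y$ by $Y$ itself and the identity function, which is an invertible code. If $B$ is $(x:a)\to B'$, Lemma~\ref{lem:product} gives a filler whose applications to the elements $\bar x$ are equal to the fillers obtained for $B'$. Every element of $|a|_I$ is equal to some $\bar x$, so this filler is invertible when $B'$ ends in $\U$. The external product is treated in the same way, using (L1).
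\end{proof}

\begin{theorem}\label{thm:nested}
Let $\Gamma$ be a nested signature whose inner types exist. For a nested algebra $\gamma$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\Hom(\gamma,\delta)$ is contractible for every nested algebra $\delta$.
\item Every nested displayed algebra over $\gamma$ has a section.
\item $\gamma$ satisfies the conditions of Theorem~\ref{thm:main} for the unmarked signature.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a) and (b). Assume (a). By Lemma~\ref{lem:cover} and the composition of Section~\ref{sec:example}, there is a homomorphism from $\gamma$ to every algebra. Moreover $\Hom(\gamma,\gamma)$ is contractible, because $\gamma$ is nested. This is condition (iii).

Assume (b), and place an arbitrary displayed algebra $\delta$ at $d$, over $\gamma$ at $0$. Collect $\{0,d\}$ into an algebra, with new indices $1$ and $e$. By Lemma~\ref{lem:cover}, there are a nested algebra, placed at $2$, and a homomorphism from it to the algebra at $1$, placed at $f$. As for $Y$ in Step~3, $2$ is dense in $K\defeq\dn e\cup\dn f$.

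Collect $K$ over $0$, with new indices $d'$ and $c$. Then both $2$ and $\{0,d'\}$ are dense in $\dn c$. By Filling, applied to a copy of $e$ over $\{0,d',2\}$, the algebra at $2$ is a total algebra of the displayed algebra at $d'$. The latter is therefore nested, and has a section by (b). As in Step~1, attaching this section gives a shape in which $0$ is dense. By Filling, $\delta$ has a section. This is condition (i).
\end{proof}

\subsection{Necessity of the hypotheses}

\noindent Theorem~\ref{thm:main} uses function extensionality throughout, and univalence for sort equations. The first is implied by the conclusion, by a simple observation.

\begin{proposition}
Over $\Hint$ without function extensionality, suppose that inductive algebras are homotopy-initial for the signatures $(A:\U,\ c:(z\in X)\to\El(A))$. Then function extensionality holds.
\end{proposition}

\begin{proof}
The clauses needed for these signatures do not use function extensionality. The algebra $(X,\lambda z.z)$ is inductive, since the component $c_d$ of a displayed algebra, with reflexivity paths, is a section. Its type of homomorphisms to $(Y,f)$ is
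\[
(\Sigma g:X\to Y)(\Pi z:X)\Id(gz,fz).
\]
If this type is contractible, then any $g$ that is pointwise equal to $f$ is equal to $f$.
\end{proof}

The second hypothesis cannot be omitted, nor replaced by uniqueness of identity proofs.

\begin{proposition}
There are a model of $\HU$ satisfying uniqueness of identity proofs, and a signature with one sort equation, for which some homotopy-initial algebra is not inductive.
\end{proposition}

\begin{proof}
Modify the set-theoretic model by interpreting a type as a set together with a \emph{label}, which is an arbitrary set and has no effect on the elements of the type. Sums and products are formed as usual, with empty label. The type $\Id(x,y)$ is $\{0\}$ if $x=y$ and is empty otherwise, and it has the label $(x,y)$. The universe is the set of hereditarily finite labelled sets, with empty label. All operations are defined pointwise, so they commute with substitution. The rules of $\HU$ and uniqueness of identity proofs hold as in the set-theoretic model. Consider the signature
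\[
A:\U,\quad t,u,w:\El(A),\quad p:(t=_Aw)=_\U(u=_Aw).
\]
Because of the labels, an algebra is a small type with elements $t,u,w$ such that $t=u$. The component of a homomorphism at $p$ is an equation between functions into a set with at most one element, so it exists uniquely. A homomorphism is therefore just a function preserving $t$, $u$ and $w$. Hence the algebra $\{0,1\}$ with $t=u=0$ and $w=1$ is homotopy-initial.

Over this algebra, take the constant family $\{0,1\}$ with $t_d=w_d=0$ and $u_d=1$. The component $p_d$ is an equation between two families over the empty type $\Id(0,1)$, so it exists. A section of this displayed algebra would send $0$ to both $0$ and $1$.
\end{proof}

\section{Future work}\label{sec:future}

\noindent Several questions are not settled here.

\begin{enumerate}
\item Our results say that two descriptions of a type agree. They do not construct initial algebras. Condition (iii) of Theorem~\ref{thm:main} reduces such a construction to finding a weakly initial algebra with essentially one endomorphism, which may be useful for impredicative encodings.
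\item As in~\cite{AGS12}, all computation rules are propositional. We do not address whether making them definitional is conservative.
\item Theorem~\ref{thm:main} is a schema, with one derivation for each signature. The proofs describe how to produce these derivations, but they have not been implemented or checked in a proof assistant.
\end{enumerate}

\end{document}
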